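\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\problem}[1]{\medskip\par\noindent\underline{\em #1:}\\}

\begin{document}
\title{Top-Down Prefix-Free Coding with Two-Way Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huffman's algorithm does not handle mixed-radix, reserved-length or one-ended
codes. Golin, Xu and Yu gave fast top-down dynamic programs for these problems.
Their proof normalizes the optimal trees, evaluates the table in batches and,
for one-ended codes, calls a constant-time range-minimum data structure.

We prove all of their bounds without any of these steps. A code is described by
its cumulative leaf counts, and each table entry is a two-way choice: change
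the count by one, or move down a level. For one-ended codes this works because
the counts may be allowed to \emph{decrease}; sorting them afterwards gives a
code of the same cost. The proof also removes a factor of $\log n$ from the
bound for codes with at most $g$ distinct lengths.
\end{abstract}

\section{Introduction}

A set of words $w_1,\ldots,w_n$ is a \emph{prefix-free code} if none of them is
a prefix of another. Given weights $p_1,\ldots,p_n\ge 0$, the code has cost
$\sum_t p_t|w_t|$. Huffman \cite{Hu52} showed how to minimize this cost
greedily. Once the codewords are restricted, other methods are usually needed;
see the survey \cite{Ab01}.

One such method is top-down dynamic programming (DP), which grows the code tree
from its root \cite{GR98,CG00,Ba08}. Golin, Xu and Yu \cite{GXY09} used it to
obtain the bounds in the third column of Table~\ref{tab:results}. Their argument
has three stages. It first shows that some optimal tree is full once dummy
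leaves are added, and bounds the number of those leaves. It then derives a DP
in which an entry can have linearly many predecessors. Finally it speeds up the
DP by computing related entries together. One-ended codes need a separate
structural analysis, and their batches are evaluated with a range-minimum data
structure. We know of no later simplification.

The proof given here rests on one count of free nodes
(Lemma~\ref{lem:profile}) and one exchange of adjacent terms
(Lemma~\ref{lem:sort}). These give two recurrences, (\ref{eq:gmr}) and
(\ref{eq:one}), which are fast enough when evaluated as written. No outside
result is used.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Problem & Earlier work & \cite{GXY09} & This paper\\ \hline\hline
Mixed-Radix & $O(n^4\log n)$ \cite{ChG92} & $O(n^3)$ & $O(n^3)$\\ \hline
Reserved-Length, $g$ given lengths & $O(gn^3)$ \cite{Ba08}
  & $O(gn^2)$ & $O(gn^2)$\\ \hline
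Reserved-Length, any $g$ lengths & $O(g^3n^3\log^g n)$ \cite{Ba08}
  & $O(gn^2\log n)$ & $O(gn^2)$\\ \hline
One-Ended & $O(n^3)$ \cite{CG00} & $O(n^2)$ & $O(n^2)$\\ \hline
\end{tabular}
\caption{Time needed to construct an optimal code.}
\label{tab:results}
\end{table}

Several ingredients are borrowed. Recording leaf counts and charging the cost
level by level are standard \cite{GR98,CG00,Ba08}. The reductions in
Section~\ref{sec:reductions} are those of \cite{GXY09}. Our parameter $d$ is
their batch index, and (\ref{eq:gmr}) in effect makes their running minimum the
definition of the table. Placing one leaf at a time is a folklore device for
ordinary Huffman coding. Letting a DP range over sequences that need not
describe trees is an idea from the bottom-up algorithms for Huffman,
unequal-cost and length-limited coding \cite{LP95,BGLR02,GZ08}. What we believe
to be new is the sorting lemma for one-ended codes, the recurrence that it
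yields, and the improved $g$-lengths bound.

\subsection{The problems}

We view words as nodes of a tree. The root is the empty word, a word with $i$
letters lies on \emph{level} $i$, and the words of a code are the leaves.

\problem{Mixed-Radix Coding}
The $i$th letter of a word comes from an alphabet of size $r_i\ge2$, the
\emph{arity} of level $i$ \cite{ChG92}. In the \emph{Generalized Mixed-Radix}
(GMR) problem of \cite{GXY09}, the $i$th letter also has a length $c_i\ge0$, so
a word of weight $p$ on level $i$ costs $p\,(c_1+\cdots+c_i)$. In
\emph{GMR with choices}, at most $\ell$ levels may be used, and for each level
$i$ we select one pair $(r_i,c_i)$ from a given nonempty set $Q_i$. Arity $1$
is allowed in this version.

\problem{Reserved-Length Coding}
The alphabet has $r\ge2$ letters. In the \emph{given-lengths} case, every
codeword length must belong to a given set of $g$ positive integers. In the
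\emph{$g$-lengths} case, any lengths may be used, but at most $g$ different
ones. Both cases were first solved by Baer \cite{Ba08}.

\problem{One-Ended Coding}
The alphabet is $\{0,1\}$ and each codeword has to end in $1$. The problem is
due to Berger and Yeung \cite{BY90}. Their algorithm and that of \cite{CDP94}
are exponential; Chan and Golin \cite{CG00} gave a polynomial one.

\medskip
As in \cite{GXY09}, arithmetic operations take constant time and the output is
a code tree.

\begin{theorem}\label{thm:main}
An optimal code can be constructed in time
\begin{enumerate}
\item[(a)] $O\bigl(n^2\sum_{i=1}^{\ell}|Q_i|\bigr)$ for GMR with choices, and
so $O(\ell n^2)$ for GMR with at most $\ell$ levels;
\item[(b)] $O(n^3)$ for GMR, and so for Mixed-Radix Coding;
\item[(c)] $O(gn^2)$ for both cases of Reserved-Length Coding;
\item[(d)] $O(n^2)$ for One-Ended Coding.
\end{enumerate}
\end{theorem}

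Section~\ref{sec:gmr} proves (a). Section~\ref{sec:reductions} deduces (b) and
(c), and Section~\ref{sec:one} proves (d).

\section{A Two-Way DP for Generalized Mixed-Radix Coding}
\label{sec:gmr}

The case $n=1$ is trivial, so let $n\ge2$; the root is then never a codeword.
Sort the weights so that $p_1\ge\cdots\ge p_n$, and precompute
$W_m=\sum_{t>m}p_t$ for $0\le m\le n$.

\subsection{From Codes to Sequences}

Fix the arities $r_i$ and the lengths $c_i$.

\begin{definition}
A \emph{profile} is a sequence of integers $0=m_0\le m_1\le\cdots\le m_h=n$.
A code \emph{has} this profile if, for every $i$, exactly $m_i$ of its words
lie on levels $\le i$. The \emph{cost} of the profile is
$\sum_{i<h}c_{i+1}W_{m_i}$, and its \emph{capacities} are $d_0=1$ and
\begin{equation}\label{eq:cap}
d_{i+1}=m_i+r_{i+1}(d_i-m_i).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:profile}
Let $m_0,\ldots,m_h$ be a profile.
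\begin{enumerate}
\item[(i)] Some code has this profile if and only if $m_i\le d_i$ for
$1\le i\le h$.
\item[(ii)] If all arities are $2$, some one-ended code has this profile if and
only if $m_i\le d_{i-1}$ for $1\le i\le h$.
\item[(iii)] Under the best assignment of weights to its words, a code costs
the same as its profile.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the codewords level by level, and call a node \emph{free} if neither it
nor any of its ancestors has been chosen. Suppose that the words on levels
$\le i$ have been chosen and that level $i$ has $d_i-m_i$ free nodes, as it
does for $i=0$. The candidates on level $i+1$ are exactly the children of these
nodes. There are $d_{i+1}-m_i$ of them, and in the binary case $d_i-m_i$ of
them end in $1$. So the next $m_{i+1}-m_i$ words can be chosen if and only if
$m_{i+1}\le d_{i+1}$ in case (i), or $m_{i+1}\le d_i$ in case (ii). Whichever
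words are chosen, $d_{i+1}-m_{i+1}$ free nodes remain on level $i+1$.
Induction gives (i) and (ii).

For (iii), the length $c_{i+1}$ is paid by the $n-m_i$ words on levels $>i$.
Their total weight is at least $W_{m_i}$. Equality holds for all $i$ at once
when $p_1,\ldots,p_n$ are assigned in order of level.
\end{proof}

The proof builds the code from its profile in $O(n)$ time per level: only
$n-m_i$ words remain after level $i$, so it suffices to generate at most that
many children, in case (ii) starting with those that end in $1$. From now on we
therefore only look for a cheapest profile satisfying (i) or (ii).

\subsection{The Recurrence}

We treat GMR with choices directly. The table is indexed by the capacity of a
level and by a \emph{lower bound} on its count.

\begin{definition}
For $0\le i\le\ell$ and $0\le m\le\min(d,n)$, let $\OPT^i[m,d]$ be the minimum
of $\sum_{j=i}^{h-1}c_{j+1}W_{m_j}$ over all choices of the later pairs
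$(r_j,c_j)\in Q_j$ and all integer sequences
\[
m\le m_i\le\cdots\le m_h=n\qquad(i\le h\le\ell)
\]
that satisfy $m_j\le d_j$ for $i\le j\le h$, where (\ref{eq:cap}) is started at
$d_i=d$. If there is no such sequence, the value is $\infty$.
\end{definition}

\begin{lemma}\label{lem:gmr}
If $d\ge n$, then $\OPT^i[m,d]=0$. If $d<n$ and either $i=\ell$ or $m=d$, then
$\OPT^i[m,d]=\infty$. In all other cases
\begin{equation}\label{eq:gmr}
\OPT^i[m,d]=\min\Bigl\{\OPT^i[m+1,d],\
\min_{(r,c)\in Q_{i+1}}\bigl(c\,W_m+\OPT^{i+1}[m,\,m+r(d-m)]\bigr)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
If $d\ge n$, take $h=i$ and $m_i=n$. If $d<n$, another level is needed, which
is impossible when $i=\ell$. If $m=d<n$, all counts and capacities stay equal
to $d$, so $n$ is never reached. In the remaining case, either $m_i\ge m+1$ or
$m_i=m$, and these alternatives give the two terms of (\ref{eq:gmr}).
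\end{proof}

Since $\OPT^0[1,1]=\infty$, every sequence counted by $\OPT^0[0,1]$ has $m_0=0$.
By Lemma~\ref{lem:profile}, this entry is the optimal cost; it is $\infty$ if
no code exists. Only entries with $d<n$ need to be stored, so there are
$O(n^2)$ for each $i$. Fill them in by decreasing $i$ and then by decreasing
$m$, spending $O(|Q_{i+1}|)$ time on each. Following the minimizing terms from
$\OPT^0[0,1]$ recovers the pairs and the profile. This proves
Theorem~\ref{thm:main}(a).

\section{Mixed-Radix and Reserved-Length Codes}
\label{sec:reductions}

\subsection{Mixed-Radix Codes}

When all arities are at least $2$, each move to the next level in
(\ref{eq:gmr}) raises $d$ by $(r-1)(d-m)\ge1$. Starting from $d=1$, the
recursion thus reaches $d\ge n$ by level $n-1$. Hence $\OPT^0[0,1]$ is the same
for all $\ell\ge n-1$. Taking $\ell=n-1$ solves GMR in $O(n^3)$ time, and
Mixed-Radix Coding is the case in which every $c_i$ is $1$. This proves
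Theorem~\ref{thm:main}(b).

\subsection{Reserved-Length Codes}

Let the permitted lengths be $\gamma_1<\cdots<\gamma_g$, and put $\gamma_0=0$
and $t_i=\gamma_i-\gamma_{i-1}$. Cut each word into blocks of
$t_1,t_2,\ldots$ letters and regard each block as a single letter. This
preserves prefixes and costs. The codes with these lengths become exactly the
GMR codes with at most $g$ levels and $(r_i,c_i)=(r^{t_i},t_i)$.

\subsubsection{Given Lengths}

No node of a tree with $n$ leaves has more than $n$ children. We may therefore
replace $r^{t_i}$ by $\min(r^{t_i},n)$, which takes $O(\log n)$ time to compute.
Theorem~\ref{thm:main}(a) now gives the bound $O(gn^2)$.

\subsubsection{Any $g$ Lengths}

Here the block sizes are ours to choose. Blocks of $\lceil\log_r n\rceil$
letters already provide $n$ children, so longer blocks are never needed. The
problem is thus GMR with choices, with $\ell=g$ and
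\[
Q_i=\{(r^t,t)\mid 1\le t\le\lceil\log_r n\rceil\}.
\]
Theorem~\ref{thm:main}(a) gives the $O(gn^2\log n)$ bound of \cite{GXY09}.

To remove the logarithm, evaluate the inner minimum of (\ref{eq:gmr}) for
$t=1,2,\ldots$ and stop at the first $t$ with $r^t(d-m)\ge n$. From that point
on the term equals $tW_m$, so larger $t$ cannot help. For fixed $i$ and $m$,
the value $t+1$ is tried only when $1\le d-m<n/r^t$. The total number of trials
over all $d$ is therefore at most $\sum_{t\ge0}n/r^t\le2n$. The running time is
$O(gn^2)$, which completes the proof of Theorem~\ref{thm:main}(c).

\section{One-Ended Codes}
\label{sec:one}

Now every $r_i$ is $2$ and every $c_i$ is $1$. By Lemma~\ref{lem:profile} we
must minimize $\sum_{i<h}W_{m_i}$ subject to $m_0=0$, $m_h=n$, $d_0=1$ and
\[
d_{i+1}=2d_i-m_i,\qquad m_i\le m_{i+1}\le d_i .
\]
Both bounds on $m_{i+1}$ come from the previous level, and a table indexed as
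before has room for only one of them. This two-sided constraint is the source
of the range-minimum queries in \cite{GXY09}. We show that the lower bound can
be dropped.

\begin{definition}
A sequence $m_0,\ldots,m_h$ of integers in $[0,n]$, not necessarily monotone,
is \emph{admissible from $d$} if $m_h=n$ and $m_{i+1}\le d_i$ for $0\le i<h$,
where $d_0=d$ and $d_{i+1}=2d_i-m_i$. Its \emph{cost} is $\sum_{i<h}W_{m_i}$.
\end{definition}

\begin{lemma}\label{lem:sort}
If a sequence with $m_0=0$ is admissible from $1$, then sorting it gives the
profile of a one-ended code of the same cost.
\end{lemma}

\begin{proof}
We have $m_0\le d_0$, and $m_i\le d_i$ implies $m_{i+1}\le d_i\le d_{i+1}$. So
the capacities are nondecreasing.

Suppose that $\delta=m_i-m_{i+1}>0$. Then $1\le i\le h-2$, because $m_0=0$ and
$m_h=n$. Swap $m_i$ and $m_{i+1}$. The capacities $d_0,\ldots,d_i$ do not
change, $d_{i+1}$ rises by $\delta$, and $d_{i+2}$ rises by
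$2\delta-\delta=\delta$. Each later capacity rises by twice as much as the one
before it. Both swapped terms are at most $d_{i-1}\le d_i$, so the sequence is
still admissible, and its cost is unchanged. Finitely many such swaps sort the
sequence, and Lemma~\ref{lem:profile}(ii) and (iii) then apply.
\end{proof}

For example, with $n=6$ the sequence $(0,1,0,3,6)$ is admissible from $1$. It
sorts to $(0,0,1,3,6)$, the profile of the code
$\{01,001,101,0001,1001,1101\}$.

Conversely, the profile of every one-ended code is admissible from $1$. So it
is enough to find a cheapest such sequence with $m_0=0$. This time the table is
indexed by an \emph{upper bound} on the count.

\begin{definition}
For $0\le m<\min(d,n)$, let $\OPT[m,d]$ be the least cost of a sequence that is
admissible from $d$ and has $m_0\le m$. Set $\OPT[-1,d]=\infty$.
\end{definition}

\begin{lemma}\label{lem:one}
Let $0\le m<\min(d,n)$. If $d\ge n$, then $\OPT[m,d]=W_m$. Otherwise
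\begin{equation}\label{eq:one}
\OPT[m,d]=\min\bigl\{\OPT[m-1,d],\ W_m+\OPT[d,\,2d-m]\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $m_0\le m<n$, every sequence in question has $h\ge1$ and costs at least
$W_{m_0}\ge W_m$. If $d\ge n$, the sequence $(m,n)$ attains this bound. If
$d<n$, then either $m_0\le m-1$, or $m_0=m$ and the rest is an arbitrary
sequence that is admissible from $2d-m$ and has first term at most $d$. The
entry $\OPT[d,2d-m]$ is defined because $d<\min(2d-m,n)$.
\end{proof}

The optimal cost is $\OPT[0,1]$. As $2d-m>d$, the $\binom n2$ entries with
$0\le m<d<n$ can be filled in by decreasing $d$ and then by increasing $m$, in
constant time each. Following the minimizing terms from $\OPT[0,1]$ gives an
optimal admissible sequence. It has $h\le n$, because $d$ rises with every
term. Sort it and build the code as in Lemma~\ref{lem:profile}. The total time
is $O(n^2)$, which proves Theorem~\ref{thm:main}(d).

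\begin{thebibliography}{99}

\bibitem{Ab01} J.~Abrahams. Code and parse trees for lossless source encoding.
\emph{Communications in Information and Systems}, 1(2):113--146, 2001.

\bibitem{Ba08} M.~B. Baer. Reserved-length prefix coding. arXiv:0801.0102, 2008.

\bibitem{BY90} T.~Berger and R.~W. Yeung. Optimum ``1''-ended binary prefix
codes. \emph{IEEE Transactions on Information Theory}, 36, 1990.

\bibitem{BGLR02} P.~Bradford, M.~J. Golin, L.~L. Larmore and W.~Rytter. Optimal
prefix-free codes for unequal letter costs: dynamic programming with the Monge
property. \emph{Journal of Algorithms}, 42, 2002.

\bibitem{CDP94} R.~M. Capocelli, A.~De~Santis and G.~Persiano. Binary prefix
codes ending in a ``1''. \emph{IEEE Transactions on Information Theory}, 40,
1994.

\bibitem{CG00} S.-L. Chan and M.~J. Golin. A dynamic programming algorithm for
constructing optimal ``1''-ended binary prefix-free codes. \emph{IEEE
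Transactions on Information Theory}, 46, 2000.

\bibitem{ChG92} K.-C. Chu and J.~Gill. Mixed-radix Huffman codes, 1992. Result
quoted from \cite{GXY09}.

\bibitem{GR98} M.~J. Golin and G.~Rote. A dynamic programming algorithm for
constructing optimal prefix-free codes with unequal letter costs. \emph{IEEE
Transactions on Information Theory}, 44(5):1770--1781, 1998.

\bibitem{GXY09} M.~J. Golin, X.~Xu and J.~Yu. A generic top-down
dynamic-programming approach to prefix-free coding. In \emph{Proc.\ SODA},
2009. arXiv:0809.4577.

\bibitem{GZ08} M.~J. Golin and Y.~Zhang. A dynamic programming approach to
length-limited Huffman coding. arXiv:0806.4899, 2008.

\bibitem{Hu52} D.~A. Huffman. A method for the construction of
minimum-redundancy codes. \emph{Proceedings of the IRE}, 40:1098--1101, 1952.

\bibitem{LP95} L.~L. Larmore and T.~M. Przytycka. Constructing Huffman trees in
parallel. \emph{SIAM Journal on Computing}, 24:1163--1169, 1995.

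\end{thebibliography}
\end{document}
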